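# Sequential and distributive futile cycles: stable steady states never undergo Hopf bifurcation with two sites, but do so under mass action with three or more

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the sequential and distributive futile cycle with $n$ sites. For $n=2$ and arbitrary monotone kinetics, we prove that a positive steady state is linearly stable if and only if its reduced Jacobian has positive determinant, as conjectured by Vassena. We also exclude purely imaginary eigenvalues under a single inequality, which holds with a wide margin for mass action kinetics. For every $n\ge3$, we prove that the mass action system admits a supercritical Hopf bifurcation, and that it can have $\lfloor (n+2)/5\rfloor$ coexisting stable periodic orbits. Thus the mass action cycle has the capacity for Hopf bifurcation exactly when $n\ge 3$. No proof relies on computer algebra.

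## 1 Introduction

The sequential and distributive $n$-futile cycle,
$$
\mathrm S_{j-1}+\mathrm E\rightleftharpoons \mathrm U_j\to \mathrm S_j+\mathrm E,\qquad
\mathrm S_{j}+\mathrm F\rightleftharpoons \mathrm Y_j\to \mathrm S_{j-1}+\mathrm F,\qquad j=1,\dots,n,\tag{1.1}
$$
describes a protein whose $n$ sites are modified, one at a time, by a kinase $\mathrm E$ and a phosphatase $\mathrm F$. Under mass action, all trajectories converge if $n=1$ [AS08], whereas the possible number of stable steady states grows without bound with $n$ [TG09, FRW20].

Oscillations are less well understood. They occur in mixed and cyclic variants of the mechanism [SK15, CMS19, CM24] and in cascades [HR16]. For (1.1) with $n=2$, Hopf bifurcations were first excluded in simplified networks [CFM20, FK26]. Vassena [Vas26] then excluded them in the full mass action system, through a computer-assisted positivity certificate. His paper is our starting point, and we adopt its labels for $n=2$:
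$$
\begin{aligned}
&\mathrm A+\mathrm E\underset{2}{\overset{1}{\rightleftharpoons}}\mathrm U\overset{3}{\to}\mathrm B+\mathrm E\underset{5}{\overset{4}{\rightleftharpoons}}\mathrm V\overset{6}{\to}\mathrm C+\mathrm E,\\
&\mathrm C+\mathrm F\underset{8}{\overset{7}{\rightleftharpoons}}\mathrm X\overset{9}{\to}\mathrm B+\mathrm F\underset{11}{\overset{10}{\rightleftharpoons}}\mathrm Y\overset{12}{\to}\mathrm A+\mathrm F.
\end{aligned}\tag{1.2}
$$
A kinetics is *monotone* if each rate $r_j$ is a positive function of its reactants, with positive partial derivatives $r_{jm}=\partial r_j/\partial[m]$. The Jacobian then depends on sixteen positive symbols,
$$
\mathbf p=(a,b_4,b_{10},c,e_1,e_4,f_7,f_{10},u_2,u_3,v_5,v_6,x_8,x_9,y_{11},y_{12}),
$$
where $a=r_{1A}$, $c=r_{7C}$, $b_4=r_{4B}$, $e_1=r_{1E}$, and so on. Let $G_{\rm red}$ be its $6\times6$ restriction to a stoichiometric compatibility class.

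The main theorem of [Vas26] excludes nonzero imaginary eigenvalues on the 14-dimensional set of those $\mathbf p$ that arise at mass action steady states. An example there shows that such eigenvalues do occur for other $\mathbf p$. Two problems are left open: the conjecture that $\det G_{\rm red}>0$ always implies stability, and the existence of Hopf bifurcations for $n\ge3$. We extend the theorem and solve both problems.

* For every $\mathbf p>0$, a nonzero imaginary eigenvalue of $G_{\rm red}$ forces
$$
\det G_{\rm red}<0\qquad\text{and}\qquad
\chi:=\frac{e_4}{e_1}\,\frac{f_{10}}{f_7}\,\frac{v_6}{v_5+v_6}\,\frac{y_{12}}{y_{11}+y_{12}}>11 .\tag{1.3}
$$
The first inequality yields the conjecture (Thm. 4.3). The second contains the main theorem of [Vas26], because mass action gives $\chi<1$ (Cor. 4.4).
* For every $n\ge3$, the mass action system (1.1) admits a supercritical Hopf bifurcation. It also admits $\lfloor(n+2)/5\rfloor$ stable periodic orbits in one compatibility class (Thm. 5.5).

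Sec. 2 writes the characteristic polynomial in terms of a kinase block and a phosphatase block. Sec. 3 estimates these blocks on the imaginary axis, and Sec. 4 derives the results for $n=2$. Sec. 5 treats $n\ge3$ and can be read independently. Sec. 6 records what remains open.

**Sources of the methods.** The symmetry and the coordinates of Sec. 2, and the idea of isolating the negative terms, come from [Vas26]. Excluding roots by comparing arguments is classical in robust control [Bar94]. Lifting dynamics from the Michaelis–Menten limit follows [WS08, HR15, HR16, FRW20]. Symmetric parameter choices in multisite networks were exploited in [RK21], and Lemma 5.2 is an inheritance argument in the spirit of [Ban18].

## 2 Structural preliminaries

We set up (i) the symmetry, (ii) the reduced Jacobian, and (iii) a block form of its characteristic polynomial.

**The $\mathbb Z_2$-symmetry $\sigma$.** Exchanging the two rows of (1.2) is an automorphism $\sigma$ of the network. A tilde denotes the image under $\sigma$. We abbreviate
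$$
\begin{aligned}
(a,b,d,e,u,v,k,w)&=(a,\,b_4,\,e_4,\,e_1,\,u_3,\,v_6,\,u_2+u_3,\,v_5+v_6),\\
(\tilde a,\tilde b,\tilde d,\tilde e,\tilde u,\tilde v,\tilde k,\tilde w)&=(c,\,b_{10},\,f_{10},\,f_7,\,x_9,\,y_{12},\,x_8+x_9,\,y_{11}+y_{12}),
\end{aligned}
$$
so that $u<k$ and $v<w$. Further, let
$$
p=k+a+e,\quad q=w+d,\quad h=wp+dk,\quad \nu=avd,
$$
$$
s=wp+d(k+a)=we+q(k+a).
$$
Every definition and statement below has a $\sigma$-image, which we use freely.

**The reduced Jacobian.** Eliminate $[\mathrm E],[\mathrm F],[\mathrm B]$ by the three conservation laws. Let $Q,U,V$ be the deviations of $[\mathrm A]+[\mathrm U]$, $[\mathrm U]$, $[\mathrm V]$ from the steady state. Then $\tilde Q,\tilde U,\tilde V$ are those of $[\mathrm C]+[\mathrm X]$, $[\mathrm X]$, $[\mathrm Y]$. The matrix $G_{\rm red}$ is given by
$$
\dot Q=-uU+\tilde v\tilde V,\qquad \dot U=aQ-pU-eV,\qquad \dot V=-dU-qV+bB\tag{2.1}
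$$
and the three $\sigma$-images of these equations, where $B=-(Q+V+\tilde Q+\tilde V)$.

**The block polynomials.** Define four quadratics and one cubic:
$$
\begin{gathered}
L=\lambda^2+p\lambda+ua,\qquad K=L+ue,\qquad J=L-e\lambda,\\
H=(\lambda+p)(\lambda+q)-(a+e)d=\lambda^2+m_1\lambda+h,\\
M=(\lambda+w)L+dJ=\lambda H+a\big(d\lambda+u(\lambda+q)\big)=\lambda^3+m_1\lambda^2+m_2\lambda+m_3 .
\end{gathered}\tag{2.2}
$$
Here $m_1=p+q$, $m_2=s+ua$ and $m_3=qua$. We will use the inequalities
$$
\begin{gathered}
p^2\ge4u(a+e),\qquad (k+a)^2\ge 4ua,\qquad h<s<\min(m_2,pq),\\
m_1^2\ge3m_2,\qquad m_1m_2\ge9m_3 .
\end{gathered}\tag{2.3}
$$
The first line is immediate. The bound $m_1^2\ge 3m_2$ follows from $m_2\le pq+p^2/4$. The last one follows from $m_1\ge q+u+a$, $m_2\ge qu+qa+ua$ and the AM–GM inequality. In particular, $K,L,H,M$ are *Hurwitz*: all their roots have negative real part.

Set $T_0=M\tilde M$, $T_1=K\tilde M$ and $T_2=L\tilde H$.

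**Proposition 2.1.** *The polynomial $g(\lambda)=\det(\lambda\operatorname{Id}-G_{\rm red})$ equals $P-N$, where*
$$
\begin{aligned}
P&=T_0+b(T_1+vT_2)+\tilde b(\tilde T_1+\tilde v\tilde T_2),\\
N&=\nu\tilde\nu+bv\tilde\nu(\lambda+p)+\tilde b\tilde v\nu(\lambda+\tilde p).
\end{aligned}
$$

*Proof.* Replace the time derivative in (2.1) by $\lambda$, and regard $B$ and $\tilde V$ as given. The resulting linear system for $(Q,U,V)$ has determinant $M$, and Cramer's rule gives
$$
MV=bLB-ad\tilde v\tilde V,\qquad M(Q+V)=bKB+\tilde vH\tilde V .
$$
Taking the Schur complement onto the coupling variables $(V,\tilde V,B)$, we obtain
$$
g=M\tilde M\det\begin{pmatrix}
1&ad\tilde v/M&-bL/M\\
\tilde a\tilde dv/\tilde M&1&-\tilde b\tilde L/\tilde M\\
v\tilde H/\tilde M&\tilde vH/M&1+bK/M+\tilde b\tilde K/\tilde M
\end{pmatrix}.
$$
Now expand, and use the identity $LH+adK=(\lambda+p)M$ and its $\sigma$-image. ∎

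We also need a second grouping of the same terms:
$$
g=g_0+bg_1+\tilde b\tilde g_1,\qquad g_0=T_0-\nu\tilde\nu,\qquad g_1=T_1+vT_2-v\tilde\nu(\lambda+p).\tag{2.4}
$$

## 3 Estimates on the imaginary axis

Let $\lambda=i\omega$ with $\omega>0$, and put $\Omega=\omega^2$. Polynomials are evaluated at $i\omega$ unless stated otherwise. For a monic Hurwitz polynomial $W$, we write $\arg W$ for the branch that is continuous in $\omega$ and vanishes at $\omega=0$. It lies in $(0,\frac\pi2\deg W)$. Put
$$
\varphi=\arg(\lambda+p),\qquad \tau=\arg T_0=\arg M+\arg\tilde M .
$$
We repeatedly use the *sector principle*: if finitely many nonzero numbers have arguments that differ pairwise by less than $\pi$, then their sum is nonzero and has an argument between the smallest and the largest of them.

**Lemma 3.1.** *For all $\omega>0$:*

1. *$\arg K$, $\arg L$ and $\arg H$ lie in $(\varphi,\varphi+\pi/2)$;*
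2. *$|\arg M-\arg L|<\pi/2$ and $|\arg M-\arg H|<\pi/2$;*
3. *$0<\arg M-\arg K<\pi$.*

*Proof.* The quotients of $K,L,H$ by $\lambda+p$ are
$$
\lambda+\frac{u(a+e)}{\lambda+p},\qquad \lambda+\frac{ua}{\lambda+p},\qquad \lambda+q-\frac{(a+e)d}{\lambda+p}.
$$
They lie in the open first quadrant, since $u(a+e)<p^2$ and $(a+e)d<pq$. Next, (2.2) gives
$$
\Re(M\bar L)=w|L|^2+d\,\Re(J\bar L),\qquad \Re(J\bar L)=(\Omega-ua)^2+(k+a)p\,\Omega,\tag{3.1}
$$
$$
\Re(M\bar H)=a\big(dm_1\Omega+u(qh+p\Omega)\big),\tag{3.2}
$$
$$
\Im(M\bar K)=\omega\,\Re(L\bar K)+wuep\,\omega+de(ku+\Omega)\,\omega .
$$
All these quantities are positive; note that $\Re(L\bar K)>0$ by the first step. The claims follow by continuity in $\omega$. ∎

**Lemma 3.2.** *The arguments of $T_0,T_1,T_2,\tilde T_1,\tilde T_2$ differ pairwise by less than $\pi$. Moreover:*

1. *the sum of $T_0$ and any nonnegative combination of the other four is Hurwitz;*
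2. *if $g(i\omega)=0$, then $\tau>2\pi$, and the other four arguments lie in $(\tau-\pi,\tau)$.*

*Proof.* Part 3 of Lemma 3.1 covers the pairs $(T_0,T_1)$ and $(T_1,\tilde T_1)$. Consider the pairs $(T_0,T_2)$, $(T_1,T_2)$, $(T_1,\tilde T_2)$ and $(T_2,\tilde T_2)$. By parts 1 and 2, the factors without tilde differ in argument by less than $\pi/2$, and so do the factors with tilde. The remaining pairs are $\sigma$-images.

By the sector principle, the polynomials in the first claim have no root $i\omega$. They are monic of degree six and positive at $0$. They form a convex family containing the Hurwitz polynomial $T_0$, so all of them are Hurwitz.

All five arguments exceed $\varphi+\tilde\varphi$. Hence $P$ has an argument that exceeds $\varphi+\tilde\varphi$ and is at most the largest of the five. On the other hand, $0<\arg N\le\max(\varphi,\tilde\varphi)$. If $P=N$, the largest of the five must therefore exceed $2\pi$. This largest argument is $\tau$, because $\arg T_2,\arg\tilde T_2<2\pi$ and $\arg T_1,\arg\tilde T_1<\tau$. ∎

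We turn to moduli. Define
$$
\varrho=\Re(M\bar L)/|L|\le|M| .
$$

**Lemma 3.3.** *For all $\omega>0$,*
$$
|L|\ge p\omega,\qquad |L|\ge|J|\ge\Omega+ua,\qquad \Re(J\bar L)\ge|J|^2,
$$
$$
\varrho\ge s\omega,\qquad \frac{\nu}{\varrho}<\frac v\omega,\qquad \frac\nu\varrho<\frac{aq}{4\Omega}<\frac{m_2}{4\Omega}.
$$

*Proof.* The first line follows from $|J|^2=(\Omega-ua)^2+(k+a)^2\Omega$, the analogous formula for $|L|^2$, (2.3) and (3.1). By (3.1) we also have $\Re(J\bar L)\ge(k+a)|L|^2/p$. Hence $\varrho\ge s|L|/p\ge s\omega>ad\omega$.

Finally, AM–GM in (3.1) gives $\varrho\ge2\sqrt{wd}\,|J|\ge2\sqrt{wd}\,\Omega$. Since $\nu<awd$ and $2\sqrt{wd}\le q$, the last bound follows. ∎

The next lemma controls the negative term of $g_1$ at high frequencies.

**Lemma 3.4.** *Assume $\Omega>\tilde m_2$, or equivalently $\arg\tilde M>\pi$. Then:*

1. *$\tilde\nu/\tilde\varrho<1/4$ and $\tilde\nu/\tilde\varrho<\tilde m_1/(8\omega)$;*
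2. *if $\Omega\ge ua$, then $\Re\big(g_1/(\lambda\tilde M)\big)>0$;*
3. *if $\Omega\le ua$, or $v\le4\omega$, or $m_2\le12\Omega$, then $\Re\big(g_1/(L\tilde M)\big)>0$.*

*Proof.* We have $\tilde a\tilde q<\Omega$ and $\tilde a\tilde q\le\tilde m_1^2/4$, and hence also $\tilde a\tilde q<\omega\tilde m_1/2$. Lemma 3.3 now gives part 1.

Write $\tilde M=-\xi-i\eta$. By (2.3),
$$
\xi=\tilde m_1\Omega-\tilde m_3\ge\tfrac89\tilde m_1\Omega,\qquad 0<\eta=\omega(\Omega-\tilde m_2)<\omega^3 .
$$
Then $\xi^2\ge2\tilde m_2\Omega^2$ and $\eta^2\ge\Omega^3-2\tilde m_2\Omega^2$. Together with part 1, this yields
$$
|\tilde M|\ge\omega^3,\qquad |\tilde M|>4\tilde\nu.\tag{3.3}
$$
Next, write $\tilde H\overline{\tilde M}=R-iI$. Since $\tilde m_1>\tilde v$, (3.2) gives $R>\tilde\nu\Omega$. Since $\arg\tilde H<\pi<\arg\tilde M$, part 2 of Lemma 3.1 gives $I>0$. With this notation,
$$
\frac{g_1}{\tilde M}=K+\frac{vZ}{|\tilde M|^2},\qquad Z=L(R-iI)-\tilde\nu(p+i\omega)(-\xi+i\eta).
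$$
Part 2 follows from $\Im K>0$ and
$$
\Im Z=p(\omega R-\tilde\nu\eta)+(\Omega-ua)I+\tilde\nu\omega\xi .
$$

For part 3, use $(p+i\omega)\bar L=pua-i\omega(\Omega+p^2-ua)$ to get
$$
\Re(Z\bar L)\ge\tilde\nu\Omega\big(|L|^2-\Omega(\Omega+p^2-ua)\big)=\tilde\nu\,\Omega\,ua\,(ua-\Omega).
$$
Moreover,
$$
\Re(K\bar L)=|L|^2+ue(ua-\Omega)\ge|L|^2-\tfrac14p^2\Omega\ge\tfrac34|L|^2 .
$$
This settles the case $\Omega\le ua$. In general, (3.3) gives
$$
\Re\big(g_1\bar L/\tilde M\big)>\tfrac14\big(3|L|^2-v\,ua\,\omega\big).
$$
If $v\le4\omega$, then $v\,ua\,\omega\le4ua\Omega\le|L|^2$. If $m_2\le12\Omega$, then $vp<12\Omega$, and so $v\,ua\,\omega\le vp^2\omega/4\le3\Omega\,p\omega\le3|L|^2$. ∎

## 4 The dual futile cycle under monotone kinetics

### 4.1 Necessary conditions for imaginary eigenvalues

We first show that a root $i\omega$ requires the term $\nu\tilde\nu$ to be large.

**Lemma 4.1.** *Assume $g(i\omega)=0$ and $\Omega>\tilde m_2$. Let $D\in\{L,\lambda\}$ satisfy*
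$$
\varrho_D:=\Re(M\bar D)/|D|>0\qquad\text{and}\qquad\Re\big(g_1/(D\tilde M)\big)>0 .
$$
*Then $\nu\tilde\nu\ge\varrho_D\tilde\varrho$.*

*Proof.* Suppose $\nu\tilde\nu<\varrho_D\tilde\varrho$. We place $g_0,g_1,\tilde g_1$ in one open half-plane, which contradicts (2.4). With $\arg\lambda=\pi/2$, set
$$
\alpha=\arg D+\arg\tilde M,\qquad\beta=\arg\tilde L+\arg M .
$$
Both numbers are smaller than $5\pi/2$, and both differ from $\tau$ by less than $\pi/2$.

*The term $g_0$.* For $t\in[0,1]$, the bounds $|\tilde M|\ge\tilde\varrho$ and $|M|\ge\varrho_D$ give
$$
\Re\frac{T_0-t\nu\tilde\nu}{D\tilde M}\ge\frac{\varrho_D-\nu\tilde\nu/|\tilde M|}{|D|}>0,\qquad
\Re\frac{T_0-t\nu\tilde\nu}{\tilde LM}\ge\frac{\tilde\varrho-\nu\tilde\nu/|M|}{|\tilde L|}>0 .
$$
By continuity in $t$, the number $g_0$ has an argument that differs from both $\alpha$ and $\beta$ by less than $\pi/2$.

*The term $g_1$.* Its three summands have arguments $\arg T_1$, $\arg T_2$ and $\pi+\varphi$. By Lemma 3.2 these lie in $(\pi,\tau)$. They differ pairwise by less than $\pi$, by the same lemma and because $\arg T_1<2\pi+\varphi$ and $\arg T_2<2\pi$. The sector principle gives $g_1$ an argument $\gamma\in(\pi,\tau)$. Thus $\gamma-\alpha\in(-3\pi/2,\pi/2)$. As $\cos(\gamma-\alpha)>0$ by assumption, we conclude that $\gamma>\alpha-\pi/2$.

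*The term $\tilde g_1$.* In the same way, $\tilde g_1$ has an argument $\tilde\gamma\in(\pi,\tau)$. We claim that $\tilde\gamma>\beta-\pi/2$.

If $\Omega>m_2$, the $\sigma$-image of part 3 of Lemma 3.4 applies, because $\tilde m_2\le12\Omega$. It gives $\cos(\tilde\gamma-\beta)>0$, and we conclude as before.

If $\Omega\le m_2$, then $\arg M\le\pi$. By Lemma 3.1, each of $\arg\tilde T_1$, $\arg\tilde T_2$ and $\pi+\tilde\varphi$ then exceeds $\beta-\pi/2$. Hence so does $\tilde\gamma$.

Therefore all three arguments differ from $\min(\alpha,\beta)$ by less than $\pi/2$. ∎

**Proposition 4.2.** *If $g(i\omega)=0$ for some $\omega>0$, then $\chi>11$ and $g(0)<0$.*

*Proof.* By Lemma 3.2, $\tau>2\pi$. Both conclusions are invariant under $\sigma$, so we may assume $\arg\tilde M>\pi$, that is, $\Omega>\tilde m_2$.

*Step 1: a lower bound for $\nu\tilde\nu$.* Suppose $v\le4\omega$ or $m_2\le12\Omega$. Lemmas 3.4 and 4.1, with $D=L$, give $\nu\tilde\nu\ge\varrho\tilde\varrho$. But $\nu/\varrho<4$ by Lemma 3.3, and $\tilde\nu/\tilde\varrho<1/4$. This contradiction shows that
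$$
w>v>4\omega,\qquad m_2>12\Omega,\qquad \Im M=\omega(m_2-\Omega)>\tfrac{11}{12}s\omega .\tag{4.1}
$$
Now apply the same two lemmas with $D=L$ if $\Omega\le ua$, and with $D=\lambda$ otherwise. Since $\varrho_L=\varrho\ge s\omega$ and $\varrho_\lambda=\Im M$, both cases give
$$
\nu\tilde\nu>\tfrac{11}{12}\,s\omega\,\tilde\varrho\ge\tfrac{11}{12}\,s\tilde s\,\Omega.\tag{4.2}
$$
From $\nu<ws$ and $\tilde\nu/\tilde\varrho<\tilde m_1/(8\omega)$, we deduce
$$
w\tilde m_1>\tfrac{22}3\Omega.\tag{4.3}
$$

*Step 2: lower bounds for the frequency.* Write $\arg M=\pi-\delta_1$ and $\arg\tilde M=\pi+\delta_2$. Since $\Im M>0$ and $\tau>2\pi$, we have $0<\delta_1<\delta_2<\pi/2$. Hence
$$
\frac{m_1\Omega-m_3}{\omega(m_2-\Omega)}=\cot\delta_1>\cot\delta_2=\frac{\tilde m_1\Omega-\tilde m_3}{\omega(\Omega-\tilde m_2)}\ge\frac{\tilde m_1}\omega.\tag{4.4}
$$
Using (4.1), $s>wp$ and (4.3), we obtain
$$
p\Omega+q(\Omega-ua)=m_1\Omega-m_3>\tfrac{11}{12}\tilde m_1s>6p\Omega .
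$$
So $q(\Omega-ua)>5p\Omega$, which forces $\Omega>ua$ and $q>5p$. Then $m_1<6q/5$, and the same display bounds $\Omega$ a second time. We record
$$
\Omega>ua,\qquad \Omega>\tfrac{55}{72}\,\tilde p\,s/q.\tag{4.5}
$$

*Step 3: $\chi>11$.* Insert (4.5) and $\tilde s>\tilde w\tilde p$ into (4.2). Since $s^2\ge(we+qa)^2\ge4qaew$ and $\tilde p^2\ge4\tilde a\tilde e$,
$$
\nu\tilde\nu>\frac{605}{864}\,\frac{s^2}q\,\tilde w\tilde p^2\ge\frac{605}{54}\,(aew)(\tilde a\tilde e\tilde w).
$$
Thus $\chi=\nu\tilde\nu/(aew\,\tilde a\tilde e\tilde w)>605/54>11$.

*Step 4: $g(0)<0$.* We compare $P(0)$ with $N(0)$ in two parts. As $\Omega>ua$ and $\Omega>\tilde m_2>\tilde u\tilde a$,
$$
s\omega\ge q(u+a)\omega>2m_3,\qquad \omega^3>\tilde s\omega>2\tilde m_3.\tag{4.6}
$$
By (4.2), $\nu\tilde\nu>3m_3\tilde m_3$. Since $m_3>dua$, this implies $v\tilde\nu>3u\tilde m_3$, and likewise $\tilde v\nu>3\tilde um_3$. Together with $K(0)<up$ and its $\sigma$-image, these three inequalities give
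$$
T_0(0)+bT_1(0)+\tilde b\tilde T_1(0)<\tfrac13N(0).\tag{4.7}
$$

For the two remaining terms, let $\theta=\tau-2\pi=\delta_2-\delta_1\in(0,\pi/2)$. Consider the real-linear functional
$$
\Lambda(z)=\Re z-\cot\theta\,\Im z=|z|\,\frac{\sin(\tau-\arg z)}{\sin\theta}.
$$
It vanishes at $T_0$. By Lemma 3.2 it is positive at $T_1,T_2,\tilde T_1,\tilde T_2$. Also, $\Lambda(N)\le N(0)$. The equality $P=N$ therefore implies
$$
bv\,\Lambda(T_2)+\tilde b\,\Lambda(\tilde T_1)\le N(0).\tag{4.8}
$$

To estimate $\Lambda(T_2)$, put $\psi_1=\arg M-\arg L$ and $\psi_2=\arg\tilde M-\arg\tilde H$. Both summands of $M/L=(\lambda+w)+dJ/L$ lie in the open first quadrant, because $\Im(J\bar L)=e\omega(\Omega-ua)>0$. The cosines of their arguments are at least $1/2$ and $|J|/|L|$, by (4.1) and Lemma 3.3 respectively. Hence
$$
0<\psi_1<\pi/2,\qquad |L|\cos\psi_1\ge|J|/2>ua .
$$
Next, $0<\pi-\arg\tilde H<\psi_2<\pi/2$. Since $\tilde m_1^2>4\tilde h$ and $\Omega>\tilde h$, this gives
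$$
|\tilde H|\sin\psi_2>\Im\tilde H=\tilde m_1\omega>2\tilde h .
$$
Consequently,
$$
\Lambda(T_2)\ge|L||\tilde H|\sin(\psi_1+\psi_2)\ge|L|\cos\psi_1\cdot|\tilde H|\sin\psi_2>2ua\tilde h=2T_2(0).
$$

To estimate $\Lambda(\tilde T_1)$, use $\theta<\delta_2$ and (4.4):
$$
\frac{\Lambda(\tilde T_1)}{|M|}\ge\frac{|\tilde K|\sin(\arg\tilde K-\delta_2)}{\sin\delta_2}
=\Im\tilde K\cot\delta_2-\Re\tilde K\ge\tilde p\tilde m_1+\Omega-\tilde u(\tilde a+\tilde e)>\Omega .
$$
By (4.1) and (4.6), it follows that
$$
\Lambda(\tilde T_1)>\tfrac{11}{12}h\omega^3>\tfrac{11}6h\tilde m_3>\tfrac{11}{6}\,\tilde v\,\tilde u\tilde a\,h=\tfrac{11}6\,\tilde v\,\tilde T_2(0).
$$

Inserting both estimates into (4.8) gives $bvT_2(0)+\tilde b\tilde v\tilde T_2(0)<\frac6{11}N(0)$. Adding (4.7), we get $P(0)<\frac{29}{33}N(0)$, and so $g(0)<0$. ∎

### 4.2 Stability and Hopf exclusion

A homotopy turns Prop. 4.2 into a description of the spectrum. Part 1 of the following theorem is Conjecture 3.1 of [Vas26].

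**Theorem 4.3.** *Let $\mathbf p\in\mathbb R^{16}_{>0}$ be arbitrary.*

1. *If $\det G_{\rm red}>0$, all six eigenvalues of $G_{\rm red}$ have negative real part.*
2. *If $\det G_{\rm red}=0$, then $0$ is algebraically simple, and the other five eigenvalues have negative real part.*
3. *If $\det G_{\rm red}<0$, there is a positive real eigenvalue. If moreover $\chi\le11$, the other five eigenvalues have negative real part.*

*In particular, under any monotone kinetics, the dual futile cycle admits no Hopf bifurcation from a stable steady state, no zero-Hopf point, and no Bogdanov–Takens point. It admits no Hopf bifurcation at all where $\chi\le11$.*

*Proof.* We first show that
$$
g(0)=0\quad\Longrightarrow\quad g'(0)>0.\tag{4.9}
$$
By (2.2) and (2.3), each $W\in\{K,L,H,M\}$ satisfies $W'(0)/W(0)>1/p$. Hence
$$
P'(0)/P(0)>1/p+1/\tilde p>N'(0)/N(0),
$$
and (4.9) follows.

For $t\in[0,1]$, replace $(v_5,v_6)$ by $(v_5+(1-t)v_6,\,tv_6)$, and call the resulting characteristic polynomial $g^t$. This multiplies $v$, $\nu$ and $\chi$ by $t$, and leaves all block polynomials unchanged. Thus $g^t$ is affine in $t$, and $g^0$ is Hurwitz by Lemma 3.2. For $t>0$ the sixteen parameters are positive, so Prop. 4.2 and (4.9) apply.

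If $g(0)=\det G_{\rm red}>0$, then $g^t(0)>0$ for all $t$. By Prop. 4.2 no root ever meets the imaginary axis, and part 1 follows.

If $g(0)=0$, then $g^t$ is Hurwitz for $t<1$, so the roots of $g$ lie in the closed left half-plane. Prop. 4.2 and (4.9) give part 2.

If $g(0)<0$, the monic polynomial $g$ has a positive root. Moreover, $g^t(0)$ vanishes at exactly one $t^*\in(0,1)$. By part 2 and (4.9), one simple real root enters the right half-plane at $t^*$, while the others remain on the left. If $\chi\le11$, Prop. 4.2 excludes any further crossing. ∎

The condition on $\chi$ can be read off from the kinetic orders $\epsilon_{jm}=[m]\,r_{jm}/r_j$. Under mass action these all equal $1$.

**Corollary 4.4.** *Consider a positive steady state under monotone kinetics. If the four ratios*
$$
\epsilon_{4E}/\epsilon_{1E},\qquad\epsilon_{10F}/\epsilon_{7F},\qquad\epsilon_{6V}/\epsilon_{5V},\qquad\epsilon_{12Y}/\epsilon_{11Y}
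$$
*are at most $9/5$, then at least five eigenvalues of $G_{\rm red}$ have negative real part. In particular, no Hopf bifurcation occurs there.*

*Proof.* Let $\Gamma\ge1$ bound the four ratios. At a steady state $r_4=r_5+r_6$, so
$$
\frac{e_4}{e_1}\,\frac{v_6}{v_5+v_6}\le\Gamma^2\,\frac{r_4}{r_1}\,\frac{r_6}{r_5+r_6}=\Gamma^2\frac{r_6}{r_1}.
$$
Multiply this by its $\sigma$-image, and use $r_1=r_2+r_{12}$ and $r_7=r_6+r_8$. We get $\chi\le\Gamma^4r_6r_{12}/(r_1r_7)<\Gamma^4$. Finally, $(9/5)^4<11$. ∎

The corollary places no restriction on the kinetic orders in $\mathrm{A,B,C,U,X}$. Mass action is covered by $\Gamma=1$.

## 5 Three or more sites under mass action kinetics

The abbreviations of Secs. 2–4 are no longer in force. Stability always refers to a compatibility class.

We call a Hopf bifurcation *supercritical* if a simple pair of eigenvalues crosses the imaginary axis with nonzero speed, all other eigenvalues have negative real part, and the first Lyapunov coefficient is negative. A *stable cycle* is a hyperbolic attracting periodic orbit. We rely on two standard results.

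**(H)** A supercritical Hopf bifurcation creates stable cycles. Supercritical Hopf bifurcations and stable cycles persist under perturbations that are small in $C^r$, for $r$ large [Kuz04].

**(F)** Consider a smooth system $\dot x=f(x,y,\mu,\varepsilon)$, $\varepsilon\dot y=g(x,y,\mu,\varepsilon)$. Assume that, at $\varepsilon=0$, the function $g$ vanishes on a smooth graph $y=y_0(x,\mu)$ over a compact domain, and that $D_yg$ is Hurwitz-stable there. For small $\varepsilon>0$ there is then a nearby locally invariant, exponentially attracting graph. For any fixed $r$, the vector field on it tends in $C^r$ to the *slow system* $\dot x=f(x,y_0,\mu,0)$ [Fen79]. Hence supercritical Hopf bifurcations and stable cycles of the slow system persist.

In both cases, a perturbed stable cycle attracts a neighborhood of the unperturbed one that does not depend on the small parameter.

### 5.1 The Michaelis–Menten limit

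The *limit system with $n$ sites* is
$$
\dot S_j=\phi_j-\phi_{j+1}\quad(0\le j\le n),\qquad \phi_j=k_jS_{j-1}\mathcal E-l_jS_j\mathcal F\quad(1\le j\le n),\tag{5.1}
$$
where $\phi_0=\phi_{n+1}=0$ and
$$
\mathcal E=\Big(1+\sum_{j=0}^n\alpha_jS_j\Big)^{-1},\qquad\mathcal F=\Big(1+\sum_{j=0}^n\beta_jS_j\Big)^{-1},\qquad\alpha_n=\beta_0=0 .
$$
We consider it on the hyperplane $\sum S_j=T$, near the nonnegative simplex. It is *admissible* if all constants other than $\alpha_n,\beta_0$ are positive.

A nonnegative solution of an admissible system solves a linear, cooperative, irreducible system with time-dependent coefficients. It is therefore positive for $t>0$. In particular, *a stable cycle that attracts a nonnegative point is positive.*

**Lemma 5.1 (Lifting).** *If a family of admissible limit systems has a supercritical Hopf bifurcation at a positive steady state, so does a family of mass action systems (1.1). If an admissible limit system has $m$ positive stable cycles, so does a mass action system (1.1), within one compatibility class.*

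*Proof.* Choose the binding, unbinding and catalytic constants as
$$
(\alpha_{j-1}+k_j,\;1,\;k_j/\alpha_{j-1})\ \text{ for }\mathrm U_j,\qquad(\beta_j+l_j,\;1,\;l_j/\beta_j)\ \text{ for }\mathrm Y_j .
$$
Let the total substrate be $T$, and let both enzyme totals be $\varepsilon$. Put $[\mathrm U_j]=\varepsilon u_j$, $[\mathrm Y_j]=\varepsilon y_j$ and $S_j=[\mathrm S_j]+[\mathrm U_{j+1}]+[\mathrm Y_j]$, omitting species that do not exist. In the time $\varepsilon t$, the mass action equations become $\dot S_j=\Phi_j-\Phi_{j+1}$, with $\Phi_0=\Phi_{n+1}=0$ and
$$
\begin{aligned}
\Phi_j&=k_ju_j/\alpha_{j-1}-l_jy_j/\beta_j,\\
\varepsilon\dot u_j&=(1+k_j/\alpha_{j-1})\Big(\alpha_{j-1}S_{j-1}\big(1-\textstyle\sum_iu_i\big)-u_j\Big)+O(\varepsilon),\\
\varepsilon\dot y_j&=(1+l_j/\beta_j)\Big(\beta_jS_j\big(1-\textstyle\sum_iy_i\big)-y_j\Big)+O(\varepsilon).
\end{aligned}
$$
At $\varepsilon=0$ the fast equations vanish at $u_j=\alpha_{j-1}S_{j-1}\mathcal E$ and $y_j=\beta_jS_j\mathcal F$. There, $\Phi_j=\phi_j$.

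For $S>0$, each of the two fast Jacobian blocks has the form $-D_1(D_2+\mathbf 1\mathbf 1^{\top})$, with $D_1,D_2$ positive diagonal matrices. Such a matrix is similar to a symmetric negative definite one. So (F) applies on compact subsets of the open simplex.

All concentrations on the perturbed graph are positive. Indeed, $[\mathrm S_j]$, $u_j$, $y_j$, $1-\sum u_i$ and $1-\sum y_i$ have positive limits as $\varepsilon\to0$. ∎

**Lemma 5.2 (Adding a site).** *Each of the two properties in Lemma 5.1 passes from admissible limit systems with $n$ sites to admissible limit systems with $n+1$ sites.*

*Proof.* Set $l_{n+1}=1$ and $k_{n+1}=\alpha_n=\beta_{n+1}=\varepsilon$. At $\varepsilon=0$ we have $\dot S_{n+1}=-\mathcal FS_{n+1}$. The hyperplane $S_{n+1}=0$ is thus invariant and exponentially attracting, and it carries the original system. Now apply (H).

The perturbed cycles attract nonnegative points, so they are positive. The perturbed steady state is positive because it satisfies $\phi_{n+1}=0$. ∎

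### 5.2 An example of a supercritical Hopf bifurcation

In the example, $\mathrm S_1$ sequesters the phosphatase and $\mathrm S_2$ sequesters the kinase. An excess of $\mathrm S_1$ over $\mathrm S_2$ therefore favors phosphorylation. This draws more $\mathrm S_1$ from the large pool of $\mathrm S_0$ and drains $\mathrm S_2$ into $\mathrm S_3$, until the imbalance between the two pools reverses the process.

**Proposition 5.3.** *For $n=3$ and $T=28$, a family of admissible limit systems has a supercritical Hopf bifurcation at a positive steady state.*

*Proof.* Take
$$
(k_1,k_2,k_3)=(1,\mu,6),\qquad(l_1,l_2,l_3)=(6,\mu,1),\qquad\alpha_2=\beta_1=1,
$$
and $\alpha_0=\alpha_1=\beta_2=\beta_3=\varepsilon$. By (H), it suffices to treat $\varepsilon=0$.

Multiply the vector field by the positive factor $(1+S_1)(1+S_2)$. This only reparametrizes time, and the fluxes become
$$
\begin{aligned}
\phi_1&=S_0(1+S_1)-6S_1(1+S_2),\\
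\phi_2&=\mu(S_1-S_2)(1+S_1+S_2),\\
\phi_3&=6S_2(1+S_1)-S_3(1+S_2).
\end{aligned}
$$
The point $(12,2,2,12)$ is a steady state for all $\mu$. Introduce coordinates by
$$
S_0=12-z+x-y,\quad S_1=2+z+y,\quad S_2=2+z-y,\quad S_3=12-z-x+y .
$$
Then $\dot x=-\phi_2$, $\dot y=\frac12(\phi_1+\phi_3)-\phi_2$ and $\dot z=\frac12(\phi_1-\phi_3)$. Explicitly,
$$
\begin{cases}
\dot x=-2\mu(5+2z)y,\\
\dot y=(3+z)x+(3-2z)y-2\mu(5+2z)y,\\
\dot z=-21z-7z^2+xy+5y^2 .
\end{cases}\tag{5.2}
$$
The characteristic polynomial at the origin is
$$
(\lambda+21)\big(\lambda^2+(10\mu-3)\lambda+30\mu\big).
$$
At $\mu=3/10$ its roots are $-21$ and $\pm3i$, and the pair crosses with $d\,\Re\lambda/d\mu=-5$.

At this value of $\mu$, the first two equations read
$$
\dot x=-3y-\tfrac65zy,\qquad\dot y=3x+zx-\tfrac{16}5zy .
$$
The quadratic part $z_2$ of the center manifold $z=z(x,y)$ solves
$$
(-3y\,\partial_x+3x\,\partial_y+21)\,z_2=xy+5y^2,
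$$
which gives
$$
z_2=\frac{3x^2-21xy+262y^2}{1113}.
$$
The planar system on the center manifold has no quadratic terms. Its first Lyapunov coefficient is therefore a positive multiple of the mean, over the unit circle, of the quartic part of
$$
x\dot x+y\dot y=-\tfrac15z\,(xy+16y^2).
$$
The means of $x^2y^2$ and $y^4$ are $1/8$ and $3/8$, while $x^3y$ and $xy^3$ have mean zero. The required mean is thus
$$
-\frac{(48-21)+3\cdot16\cdot262}{5\cdot8\cdot1113}=-\frac{4201}{14840}<0 .\qquad∎
$$

### 5.3 Coexisting oscillations

Two chains can be joined so that each retains the substrate once it holds almost all of it.

**Lemma 5.4 (Joining two chains).** *Suppose that two admissible limit systems, with $n$ and $n'$ sites and the same total $T$, have $m$ and $m'$ positive stable cycles. Then some admissible limit system with $n+n'+2$ sites and total $T$ has $m+m'$ positive stable cycles.*

*Proof.* Primes refer to the second system. Order the substrates as
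$$
S_0,\dots,S_n,\;W,\;S'_0,\dots,S'_{n'},
$$
and choose the constants as follows.

| | $k$ | $l$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| first chain | $k_j/\varepsilon$ | $l_j$ | $(\alpha_j+1/T)/\varepsilon$ | $\beta_j$ |
| $W$ and its two links | $1$ | $1$ | $1$ | $1$ |
| second chain | $k'_j$ | $l'_j/\varepsilon$ | $\alpha'_j$ | $(\beta'_j+1/T)/\varepsilon$ |

This system is admissible. To recover the cycles of the first chain, put
$$
W=\varepsilon w,\qquad S'_0=\varepsilon^2s_0,\qquad S'_j=\varepsilon^3s_j\quad(j\ge1),
$$
and eliminate $S_0$ by conservation. Then $\sum_{j=0}^nS_j=T+O(\varepsilon)$. Hence the two enzyme factors of the joined system are $\varepsilon(\mathcal E+O(\varepsilon))$ and $\mathcal F+O(\varepsilon)$, where $\mathcal E,\mathcal F$ belong to the first system.

The variables $S_j$ therefore obey the first system up to $O(\varepsilon)$. The other equations are
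$$
\begin{aligned}
\dot w&=S_n\mathcal E-w\mathcal F+O(\varepsilon),\\
\dot s_0&=w\mathcal E-s_0\mathcal F+l'_1s_1\mathcal F+O(\varepsilon),\\
\varepsilon\dot s_j&=(l'_{j+1}s_{j+1}-l'_js_j)\mathcal F+O(\varepsilon),\qquad1\le j\le n',
\end{aligned}
$$
where the term with index $n'+1$ is absent. All remainders are smooth.

At $\varepsilon=0$ the fast system is triangular and Hurwitz-stable, with equilibrium $s_1=\dots=s_{n'}=0$. The slow system consists of the first system, which drives two scalar linear equations for $w$ and $s_0$ with decay rate $\mathcal F>0$. Each of the $m$ cycles thus extends to a stable cycle of the slow system, with $w,s_0>0$. By (F) these cycles persist. They attract nonnegative points, so they are positive.

The construction is symmetric under reversing the order of the substrates and exchanging the enzymes. Hence the $m'$ cycles of the second chain persist as well. The two families are distinct, since they keep all but $O(\varepsilon)$ of the substrate in different chains. ∎

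Combining these statements gives our second main result.

**Theorem 5.5.** *Let $n\ge3$, and endow the $n$-futile cycle (1.1) with mass action kinetics.*

1. *There is a one-parameter family of positive rate constants, with fixed total amounts, along which a positive steady state undergoes a supercritical Hopf bifurcation.*
2. *For a nonempty open set of rate constants and total amounts, the compatibility class contains at least $\lfloor(n+2)/5\rfloor$ positive stable cycles.*

*Consequently, the mass action $n$-futile cycle has the capacity for Hopf bifurcation if and only if $n\ge3$.*

*Proof.* Part 1 follows from Prop. 5.3, from Lemma 5.2 applied $n-3$ times, and from Lemma 5.1.

For part 2, let $m=\lfloor(n+2)/5\rfloor$. By Prop. 5.3 and (H), some admissible limit system with three sites has a positive stable cycle. Joining $m$ copies by Lemma 5.4 gives $m$ such cycles with $5m-2\le n$ sites. Apply Lemmas 5.2 and 5.1. Openness follows from (H).

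Finally, Cor. 4.4 excludes Hopf bifurcation for $n=2$. For $n=1$ every solution converges to a steady state [AS08], so no periodic orbit can bifurcate. ∎

## 6 Conclusion

With two sites, the sign of one determinant decides linear stability under every monotone kinetics. A pair of imaginary eigenvalues is always accompanied by a positive real one, and it requires $\chi>11$, far from the mass action range $\chi<1$. With three sites, sequestration of the two enzymes already produces stable mass action oscillations. Longer chains support arbitrarily many of them.

We have not optimized the constant $11$ or the count $\lfloor(n+2)/5\rfloor$. Our results for $n=2$ concern spectra at steady states. Whether the mass action dual futile cycle has periodic orbits that do not arise from a Hopf bifurcation remains open.

## References

[AS08] D. Angeli, E. D. Sontag, Translation-invariant monotone systems, and a global convergence result for enzymatic futile cycles, *Nonlinear Anal. Real World Appl.* 9 (2008), 128–140.

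[Ban18] M. Banaji, Inheritance of oscillation in chemical reaction networks, *Appl. Math. Comput.* 325 (2018), 191–209.

[Bar94] B. R. Barmish, *New Tools for Robustness of Linear Systems*, Macmillan, 1994.

[CFM20] C. Conradi, E. Feliu, M. Mincheva, On the existence of Hopf bifurcations in the sequential and distributive double phosphorylation cycle, *Math. Biosci. Eng.* 17 (2020), 494–513.

[CM24] C. Conradi, M. Mincheva, In distributive phosphorylation catalytic constants enable non-trivial dynamics, *J. Math. Biol.* 89 (2024), 20.

[CMS19] C. Conradi, M. Mincheva, A. Shiu, Emergence of oscillations in a mixed-mechanism phosphorylation system, *Bull. Math. Biol.* 81 (2019), 1829–1852.

[Fen79] N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979), 53–98.

[FK26] E. Feliu, N. Kaihnsa, Network reduction and absence of Hopf bifurcations in dual phosphorylation networks with three intermediates, *Stud. Appl. Math.* 157 (2026), e70268.

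[FRW20] E. Feliu, A. D. Rendall, C. Wiuf, A proof of unlimited multistability for phosphorylation cycles, *Nonlinearity* 33 (2020); arXiv:1904.02983.

[HR15] J. Hell, A. D. Rendall, A proof of bistability for the dual futile cycle, *Nonlinear Anal. Real World Appl.* 24 (2015), 175–189.

[HR16] J. Hell, A. D. Rendall, Sustained oscillations in the MAP kinase cascade, *Math. Biosci.* 282 (2016); arXiv:1509.02667.

[Kuz04] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed., Springer, 2004.

[RK21] V. Ramesh, J. Krishnan, Symmetry breaking meets multisite modification, *eLife* 10 (2021), e65358.

[SK15] T. Suwanmajo, J. Krishnan, Mixed mechanisms of multi-site phosphorylation, *J. R. Soc. Interface* 12 (2015), 20141405.

[TG09] M. Thomson, J. Gunawardena, Unlimited multistability in multisite phosphorylation systems, *Nature* 460 (2009), 274–277.

[Vas26] N. Vassena, Sequential and distributive dual futile cycle: Hopf bifurcation can occur under parameter-rich kinetics but cannot occur under mass action kinetics, arXiv:2608.27081 (2026).

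[WS08] L. Wang, E. D. Sontag, Singularly perturbed monotone systems and an application to double phosphorylation cycles, *J. Nonlinear Sci.* 18 (2008), 527–550.
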